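# Survival of a mutant on the backbone of a supercritical oriented percolation cluster: Kolmogorov's estimate, Haldane's formula and super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backbone of supercritical oriented percolation in $d+1$ dimensions describes a locally regulated population in equilibrium. For every $d\ge2$ and every $p>p_c$ we determine the fate of a single mutant with small selective advantage $\varepsilon\ge0$. Its quenched probability of having descendants after $n$ generations is asymptotically that of a near-critical branching process, multiplied by the prefactor in the quenched local limit theorem for the walk on the backbone. This holds for all relative sizes of $\varepsilon$ and $n$, and it contains Kolmogorov's estimate ($\varepsilon=0$) and Haldane's formula ($n=\infty$). Conditioned on survival, the rescaled family converges in finite-dimensional distributions to super-Brownian motion. For $d\ge3$ we express the effective parameters through the prefactor.

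## 1 Introduction

The directed random walk on the backbone of an oriented percolation cluster was introduced in [8] as an ancestral lineage in the stationary discrete time contact process. This is the simplest spatial population model whose density fluctuates and is regulated by local competition. The underlying question is whether genes in such a population behave on large scales as in the classical models, once a few effective parameters are adjusted; see [2, 10].

For one lineage the answer is given by the central limit theorems of [8] and by the quenched local limit theorem of Bethuelsen, Birkner, Depperschmidt and Schlüter [5, 6]. The survival of a new mutation, however, depends on all lineages at once. We solve this problem for neutral and weakly advantageous mutations, throughout the supercritical phase and in all dimensions $d\ge2$.

### 1.1 The model and background

Let $d\ge2$ and let $\|\cdot\|$ be the sup-norm. The sites of $\mathbb Z^d\times\mathbb Z$ are open ($\omega(x,n)=1$) independently with probability $p\in(p_c,1]$. A path may step from $(x,n)$ to any site of
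$$U(x,n)=\{(y,n+1):\|y-x\|\le1\}.$$
The *backbone* $\mathcal C$ consists of the starting points of infinite open paths. Put $\xi_n(x)=\mathbf 1_{\mathcal C}(x,n)$ and $\theta=\mathbb E\,\xi_0(0)>0$. A site $(x,n)\in\mathcal C$ is an *individual* who lived at $x$, $n$ generations ago.

Independently of everything else, give each site two uniform orderings of $U(x,n)$ and, with probability $\varepsilon$, a *flag*. The *first* (*second*) *parent* of an individual is the earliest element of $U(x,n)\cap\mathcal C$ in its first (second) ordering. Following first parents gives its *lineage* $X^{(x,n)}$, and we write $X=X^{(0,0)}$. Given $\omega$, a lineage is the directed random walk on the backbone, and different lineages are independent until they merge.

The *potential parents* of an individual are its first parent and, if it is flagged, also its second parent. Iterating gives its *potential ancestors*. An individual is a mutant if one of its potential parents is. So if a fraction $f$ of the individuals in $U(x,n)$ are mutants, then $(x,n)$ is a mutant with probability $f+\varepsilon f(1-f)$. This is the usual rule for genic selection. The family of a mutant at the origin after $n$ generations is
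$$D_n=\{y:\ (y,-n)\in\mathcal C\text{ has }(0,0)\text{ as a potential ancestor}\}.$$
We write $D_\infty\ne\emptyset$ if all $D_n$ are non-empty. The joint law of all variables is $\mathbb P$, and $P_\omega$, $E_\omega$ refer to the conditional law given $\omega$.

Let $g_t$ be the centred Gaussian density with covariance $tI_d$. By [8], a lineage satisfies a central limit theorem with covariance $\sigma^2I_d$, $\sigma^2>0$. By [5, Theorems 1.1 and 1.4], and by [6] for $d=2$, there is a function $\varphi(\omega)\ge0$ with $\mathbb E\varphi=1$ such that
$$\mathbb E\Big[\xi_0(0)\sum_x\big|P_\omega(X_n=x)-g_{\sigma^2n}(x)\varphi_{x,n}\big|\Big]\longrightarrow0.\tag{1.1}$$
Here $\varphi_{x,n}$ is $\varphi$ evaluated in the medium centred at $(x,n)$. The cited convergence is almost sure. It holds in mean because averages of shifts of $\varphi$ are uniformly integrable.

### 1.2 Main results: survival probabilities and the scaling limit

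We shall construct a constant $\beta\in(0,\infty)$ and, for $d\ge3$, a constant $\kappa\in(0,\infty)$, both depending only on $d$ and $p$. Put
$$\kappa_n=\begin{cases}4\pi\sigma^2/\log(1+n),&d=2,\\ \kappa,&d\ge3,\end{cases}\qquad m_n=\frac{\kappa_nn}2,\qquad \Pi(\varepsilon,n)=\frac{\beta\varepsilon}{1-e^{-\beta\varepsilon m_n}},$$
with $\Pi(0,n)=1/m_n$ and $\Pi(\varepsilon,\infty)=\beta\varepsilon$.

**Theorem 1.1 (Survival probability).** *Let $d\ge2$ and $p\in(p_c,1]$. Let $\varepsilon\to0$ and $n\to\infty$ in any way, where either $\varepsilon=0$ or $n=\infty$ is allowed. Then*
$$\frac{P_\omega(D_n\ne\emptyset)}{\Pi(\varepsilon,n)}\longrightarrow\varphi(\omega)\quad\text{in }L^1(\mathbb P).$$
*In particular, $\mathbb P(D_n\neq\emptyset)\sim 2/(\kappa_nn)$ for $\varepsilon=0$, and $\mathbb P(D_\infty\ne\emptyset)\sim\beta\varepsilon$ as $\varepsilon\downarrow0$.*

For the scaling limit let $N\to\infty$ and let $\varepsilon=\varepsilon_N$ satisfy
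$$\beta\varepsilon m_N\to a\in[0,\infty).\tag{1.2}$$
For bounded $f\ge0$ let $V_tf$ be the bounded mild solution of
$$\partial_tv=\tfrac{\sigma^2}2\Delta v+av-v^2,\qquad v_0=f.\tag{1.3}$$
Let $\mathbf N_x$ be the canonical measure of the super-Brownian motion $Z$ associated with (1.3); see [21]. For $t_1>\dots>t_k>0$,
$$\mathbf N_x\big[1-e^{-\sum_iZ_{t_i}(f_i)}\big]=V_{t_k}\big(f_k+V_{t_{k-1}-t_k}(f_{k-1}+\cdots)\big)(x).\tag{1.4}$$
Moreover $\mathbf N_0(Z_1\ne0)=a/(1-e^{-a})$, read as $1$ if $a=0$. Define
$$Z^N_t=\frac1{\theta m_N}\sum_{y\in D_{\lfloor Nt\rfloor}}\delta_{y/\sqrt N}.$$

**Theorem 1.2 (Super-Brownian limit).** *Let $d\ge2$, $p\in(p_c,1]$ and assume (1.2). For all $t_i>0$ and bounded continuous $f_i\ge0$,*
$$m_NE_\omega\big[e^{-\sum_iZ^N_{t_i}(f_i)};D_N\ne\emptyset\big]\longrightarrow\varphi(\omega)\,\mathbf N_0\big[e^{-\sum_iZ_{t_i}(f_i)};Z_1\ne0\big]\quad\text{in }L^1(\mathbb P).$$
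*Hence, given $D_N\ne\emptyset$, the finite-dimensional distributions of $(Z^N_t)_{t>0}$ converge to those of $\mathbf N_0(\,\cdot\mid Z_1\neq0)$. This holds under $\mathbb P$, and under $P_\omega$ in probability on $\{\varphi>0\}$.*

In particular Yaglom's law holds: for $\varepsilon=0$, the conditional law of $|D_N|/(\theta m_N)$ tends to the standard exponential law.

For $(0,0)\in\mathcal C$ let $\gamma(\omega)$ be the quenched probability that two independent walks on the backbone, both started at the origin, never meet again. Put $\gamma=0$ otherwise.

**Theorem 1.3 (Effective parameters).** *For $d\ge3$,*
$$\kappa=\mathbb E[\varphi^2\gamma],\qquad \beta=2\,\frac{\mathbb E[\varphi\gamma]}{\mathbb E[\varphi^2\gamma]}.$$

For $p=1$ we have $\varphi\equiv1$ and recover Haldane's value $2\varepsilon$ [18]. In general $\varphi$ plays the role of Fisher's reproductive value.

**Related literature.** For the voter model, which corresponds to $p=1$, the neutral survival probability and Yaglom's law are due to Sawyer [23] and to Bramson and Griffeath [13]. The super-Brownian limits are in [12, 14], and weak selection is treated in [15, 16]. In these works the neutral lineages are independent Markov chains until they meet. Here they are not Markovian under $\mathbb P$, and they interact at all distances through $\mathcal C$. Under $P_\omega$ they are inhomogeneous and not elliptic.

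The multitype contact process was introduced by Neuhauser [20]. For our model in $d=1$ the lineages converge to the Brownian web [11]. The results we know for $d\ge2$ concern one or two lineages. The probability that two lineages ever merge in $d\ge3$ is discussed in [10, Remark 2.3], and pair coalescence times of planar logistic branching random walks are found in [9]. We are not aware of an earlier determination of even the order of $\mathbb P(D_n\ne\emptyset)$ for $p<1$ and $d\ge2$. For well-mixed pedigrees, the link between reproductive value and the survival of genes is studied in [3].

We borrow several ideas. The regeneration construction comes from [8, 19, 20]. Deriving a rate equation for coalescing particles, with fluctuations controlled by negative correlation, is the method of van den Berg and Kesten [4]. Pairing nearby particles to force a loss goes back to [13]. Combining a reaction-diffusion limit with a block argument follows the scheme of [15].

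**Outlook and open questions.** We do not prove tightness in path space in Theorem 1.2, or almost sure convergence in Theorem 1.1. Our selection acts on the competition for sites and does not change which sites are occupied. It would be interesting to remove this restriction, and to treat logistic branching random walks.

**Outline of the paper.** Section 2 states the auxiliary results and derives the theorems from them. The central one is Proposition 2.5, which says that the density of potential ancestors solves (1.3), even if their initial positions depend on the medium. Sections 3 and 4 treat up to three lineages. Section 5 estimates the gain of lineages by selection and their loss by merging. Section 6 proves Proposition 2.5. Section 7 passes to dense initial conditions and to infinite times.

## 2 Proofs of the main results

### 2.1 Conventions

We assume (1.2) and put
$$K_N=N^{d/2}/m_N,\qquad r=\lceil\log^2N\rceil,\qquad b=\lfloor N^{2/d}/\log^6N\rfloor .$$
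Multiples of $b$ are called *grid times*. We have $K_N\to\infty$ and
$$\kappa_b\sim\kappa_N,\qquad(\varepsilon b)^2=o(b/N),\qquad\sqrt b\log^2N=o(m_N^{1/d}).\tag{2.1}$$
A quantity is *negligible* if it is $O(N^{-k})$ for every $k$. We write $S_tf=g_{\sigma^2t}*f$. The law $\mathbb P$ conditioned on $(x_1,0),\dots,(x_k,0)\in\mathcal C$ is denoted by $\mathbb P_{x_1,\dots,x_k}$.

Let $\zeta(x,m)$ be the first time $n>m$ that cannot be reached from $(x,m)$ by a path whose sites before time $n$ are open. By [8, Lemma A.1] there is $c_0>0$ with
$$\mathbb P(t<\zeta(0,0)<\infty)\le Ce^{-2c_0t}.\tag{2.2}$$
In the *truncated model* we replace $\xi_n(x)$ by $\hat\xi_n(x)=\mathbf 1\{\zeta(x,n)>n+r\}\ge\xi_n(x)$, and a path ends if it finds no parent.

Let $\mathcal F_n$ be generated by all variables at times before $n$. Let $\mathcal G_n\subset\mathcal F_{n+r}$ be generated by $\mathcal F_n$ and by $\omega$ at times before $n+r$. Truncated potential ancestors at time $n$ are $\mathcal G_n$-measurable. Call $(x,n)$ *safe* if $\hat\xi_n(x)=1$ and
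$$\mathbb P\big(\hat\xi\ne\xi\text{ somewhere in }(x+[-r,r]^d)\times[n,n+r]\,\big|\,\mathcal G_n\big)\le e^{-c_0r}.$$
This depends only on $\omega$ in $(x+[-2r,2r]^d)\times[n,n+r)$.

Except in Section 7.2, only polynomially many sites matter. By (2.2) and Markov's inequality, outside an event of negligible probability the true and truncated potential ancestors coincide and are safe. The same holds under $\mathbb P(\cdot\mid\mathcal G_n)$ for safe starting sites at time $n$, with safety asserted from time $n+r$ on. We therefore treat potential ancestors at time $n$ as a $\mathcal G_n$-measurable set of safe sites, and we omit negligible errors.

For a finite set $B$ of individuals at time $n$ let
$$\operatorname{loss}_s(B)=|B|-\big|\{X^{(x,n)}_{n+\lfloor s\rfloor}:x\in B\}\big|.$$
This is increasing in $s$ and $B$, and superadditive over disjoint sets. Removing one point changes it by at most one. Let $B^\delta$ be the set of points of $B$ at distance at least $\delta m_N^{1/d}$ from all other points of $B$.

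### 2.2 Auxiliary results

**Lemma 2.1 (Restart).** *Consider $k\le3$ sites at times at most $m$. There is a random time $T\ge m$, finite exactly when all of them lie in $\mathcal C$, with*
$$\mathbb P(m+t<T<\infty\mid\mathcal F_m)\le Ce^{-ct}.$$
*For any paths ending at $(y_1,n),\dots,(y_k,n)$, the event that $T=n$ and the lineages follow these paths has the form $G\cap\{(y_i,n)\in\mathcal C\text{ for all }i\}$ with $G\in\mathcal F_n$.*

Taking $m=n+r$ gives our substitute for the Markov property.

> **(M)** Let $x_1,\dots,x_k$ be safe at time $n$. Given $\mathcal G_n$, and up to a negligible error, their lineages reach points $y_i$ with $\|y_i-x_i\|\le2r$ at a time $T\le n+2r$, and from there on the system has law $\mathbb P_{y_1,\dots,y_k}$.

Let $\tau$ be the merging time of two lineages, and put
$$F_t(z)=\int_0^tg_{2\sigma^2u}(z)\,du,\qquad H_t(z)=\int_0^\infty e^{-u/t}u^{-d/2}\Big(1+\frac{\|z\|}{\sqrt u}\Big)^{-d-1}du.$$
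Then $\int F_t=t$ and $\int H_t=Ct$. The function $H_t$ decreases in $\|z\|$ and satisfies $H_t(z/2)\le CH_t(z)$.

**Proposition 2.2 (Two lineages).** *For a suitable $\kappa\in(0,\infty)$ in the case $d\ge3$, the following hold as $s\to\infty$.*

(a) *$K_s\mathbb P_{0,y}(\tau\le ts)-2F_t(y/\sqrt s)\to0$, uniformly for $(t,y/\sqrt s)$ in compact subsets of $(0,\infty)\times(\mathbb R^d\setminus\{0\})$.*

(b) *For fixed $t$, large $s$ and $\|y\|\ge\log s$, we have $K_s\mathbb P_{0,y}(\tau\le ts)\le CH_t(y/\sqrt s)$, with $C$ independent of $t$.*

(c) *$\liminf_sK_s\min_{\|y\|\le\delta\sqrt s}\mathbb P_{0,y}(\tau\le s)$ tends to infinity as $\delta\downarrow0$.*

(d) *For $y\ne0$, the ratio $\mathbb P_{0,y}(\tau>s)/\kappa_s$ is at most $C\|y\|$ and has a positive limit.*

Let $X^{[j]}$ be the path that moves to the second parent at time $j$ and to first parents otherwise. The next lemma defines $\beta$.

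**Lemma 2.3.** *Put $\operatorname{esc}(j,l)=\mathbb P_0(X^{[j]}_{j+l}\ne X_{j+l})$. Then $\operatorname{esc}(j,l)\le C\kappa_l$, and $2\operatorname{esc}(j,l)/\kappa_l$ tends to a limit $\beta\in(0,\infty)$ as $j,l\to\infty$.*

**Lemma 2.4 (Gain).** *Let $A^x_n$ be the set of potential ancestors at time $n$ of a safe site $(x,0)$, and let $Y=|A^x_b|$. Fix $t$. The following hold uniformly, given $\mathcal G_0$.*

(a) *$\mathbb E[Y-1]=(a+o(1))b/N$ and $\mathbb E[Y^4-1]\le Cb/N$. Outside an event of negligible probability, all potential ancestors up to time $b$ lie within $o(m_N^{1/d})$ of $x$.*

(b) *For $b\le l\le tN$, the probability that the lineages of $A_b^x$ have not all merged by time $l$ is $(a+o(1))b/N$.*

(c) *For $n\le tN$ we have $\mathbb E|A^x_n|^4\le C$ and $\mathbb E|A_n^x|\le1+Cn/N+o(1)$. The largest distance from $x$ of a potential ancestor up to time $tN$, divided by $\sqrt N$, is tight.*

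For a set $A_n\subset\mathbb Z^d$ write $\nu_n=K_N^{-1}\sum_{x\in A_n}\delta_{x/\sqrt N}$.

**Proposition 2.5 (Density of potential ancestors).** *For each $N$ fix a realisation of $\mathcal G_0$ and a set $A_0$ of safe sites. Suppose that $\nu_0$ converges weakly to $f(x)dx$ with $f\in L^1\cap L^\infty$. Let $A_n$ be the set of potential ancestors of $A_0$ at time $n$, and take expectations given $\mathcal G_0$.*

(a) *If $n/N\to t>0$, $h>0$ and $\psi$ is bounded and continuous, then*
$$\mathbb E\Big|\nu_n(\psi)-\int\psi\,V_tf\Big|\le e^{at}\|\psi\|_\infty K_N^{-1}\,\mathbb E\operatorname{loss}_{hN}(A_0)+o(1).$$

(b) *There is a function $\chi$, depending only on $d$ and $p$, with $\chi(\delta)\to0$ as $\delta\downarrow0$, such that for small $\delta$, compact intervals $I\subset(0,\infty)$ and cubes $Q$,*
$$\limsup_N\frac b{NK_N}\sum_{n\in b\mathbb Z\cap NI}\mathbb E\big|(A_n\setminus A_n^\delta)\cap\sqrt NQ\big|\le\chi(\delta)\int_I\int_Q(V_tf)^2.$$

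**Proposition 2.6.** *Let $\rho_n=\mathbb P(D_n\ne\emptyset)$.*

(a) *Under (1.2), $\limsup_N m_N\rho_N\le a/(1-e^{-a})$.*

(b) *$\liminf_{\varepsilon\downarrow0}\rho_\infty/(\beta\varepsilon)\ge1$.*

### 2.3 Proofs of the theorems

*Proof of Theorem 1.2.* Let $t_1>\dots>t_k>0$, and suppose first that the $f_i$ have compact support. Mark each site $(y,-\lfloor Nt_i\rfloor)$ independently with probability $1-\exp(-f_i(y/\sqrt N)/(\theta m_N))$, and adjoin the marks at time $n$ to $\mathcal F_n$. Let $A_n$ consist of the marked individuals at time $n$ and the potential ancestors at time $n$ of those marked earlier. With $\Sigma_N=\sum_iZ^N_{t_i}(f_i)$,
$$P_\omega(0\in A_0)=E_\omega[1-e^{-\Sigma_N}].$$

*Step 1: law of large numbers.* We claim that for $0\le h<t_k$,
$$\nu_{-\lfloor hN\rfloor}\longrightarrow v^h:=V_{t_k-h}\big(f_k+V_{t_{k-1}-t_k}(f_{k-1}+\cdots)\big)\tag{2.3}$$
in probability. The masses are bounded in $L^2$ by Lemma 2.4(c), so integrals of test functions then converge in $L^1$.

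The covariances of $\xi_0$ are summable by (2.2). Hence the rescaled measure of the individuals marked at time $-\lfloor Nt_i\rfloor$ tends to $f_i$. So (2.3) follows by applying Proposition 2.5(a) at the successive marking times $n$, provided that
$$\lim_{h\downarrow0}\limsup_NK_N^{-1}\mathbb E\operatorname{loss}_{hN}(A_n)=0.$$

We check this inductively. Let $A'$ be the process without the marks from time $n$ on. By Lemma 2.4(c),
$$\mathbb E\operatorname{loss}_{hN}(A'_n)\le(1+Ch+o(1))\,\mathbb E|A'_n|-\mathbb E|A'_{n+\lfloor hN\rfloor}|.$$
Divided by $K_N$ this is small, by the convergence already proved for $A'$. Next, a site receives a new mark with probability at most $C/m_N$. By (M) and Proposition 2.2(b), a given lineage therefore merges within time $hN$ with at most $Ch+o(1)$ newly marked ones on average. This proves (2.3).

*Step 2: the annealed limit.* Put $u(x)=\mathbb P(x\in A_0)$. Translation invariance and Lemma 2.4(c) give $\mathbb E|D_n|\le C$ for $n\le t_1N$. Shifting $x$ amounts to shifting the $f_i$, so
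$$m_N|u(x+z)-u(x)|\le C\sum_i\|f_i(\cdot+z/\sqrt N)-f_i\|_\infty.$$
Together with (2.3) this yields $m_Nu(0)\to v^0(0)$.

*Step 3: the prefactor.* Let $l=\lfloor hN\rfloor$ with $0<h<t_k$. Replacing each $f_i$ by the constant $\|f_i\|_\infty$ gives a spatially stationary process $\bar A\supset A$ of density at most $C/m_N$. By translation invariance and Lemma 2.4(c), at most $C(h+o(1))/m_N$ points of $\bar A_{-l}$ on average have the origin as a potential ancestor off their lineage. Up to an error of this mean, $P_\omega(0\in A_0)$ is at most
$$R=E_\omega\big|\{y\in A_{-l}:X_0^{(y,-l)}=0\}\big|.$$

Apply Lemma 2.1 to each of these lineages with $m=-l+r$. Up to a negligible error,
$$R=\sum_{j=-l+r}^{-l+2r}\sum_zw(z,j)\,\xi_j(z)\,P_\omega\big(X^{(z,j)}_0=0\big).$$
Here $w(z,j)\xi_j(z)$ is the quenched mean number of lineages that restart at $(z,j)$, and $w(z,j)$ depends only on $\omega$ before time $j$. Comparison with $\bar A$ gives $\sum_j\sup_z\mathbb Ew(z,j)\le C/m_N$.

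Let $\varphi'\ge0$ be bounded and depend on finitely many coordinates of $\omega$. Replace $P_\omega(X_0^{(z,j)}=0)$ by $g_{\sigma^2|j|}(z)\varphi'$. For large $N$ both are independent of $w(z,j)$. By (1.1), the replacement changes $m_NR$ in $L^1$ by at most $C\|\varphi-\varphi'\|_1+o(1)$. It turns $m_NR$ into $\varphi'E_\omega[\nu_{-l}(g_{\sigma^2h})]+o(1)$, which tends to $\varphi'S_hv^h(0)$ in $L^1$ by (2.3).

Letting $\varphi'\to\varphi$ and $h\downarrow0$ shows that the positive part of $m_NP_\omega(0\in A_0)-\varphi v^0(0)$ tends to zero in $L^1$. Its mean tends to zero by Step 2. With (1.4) we obtain
$$m_NE_\omega[1-e^{-\Sigma_N}]\longrightarrow\varphi\,\mathbf N_0\big[1-e^{-\sum_iZ_{t_i}(f_i)}\big]\quad\text{in }L^1.\tag{2.4}$$

*Step 4: conditioning on survival.* By translation invariance and Lemma 2.4(c), $m_N\mathbb EZ^N_t(\{\|x\|>\Lambda\})$ is uniformly small for large $\Lambda$. So (2.4) extends to bounded continuous $f_i\ge0$.

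For $\lambda>0$ the variable $\mathbf 1\{D_N\ne\emptyset\}-(1-e^{-\lambda Z_1^N(1)})$ is non-negative. By Proposition 2.6(a) and (2.4), the upper limit of $m_N$ times its mean is at most $a/(1-e^{-a})-V_1\lambda$. This tends to zero as $\lambda\to\infty$. It remains to apply (2.4) to both terms on the right of
$$e^{-\Sigma_N}\big(1-e^{-\lambda Z_1^N(1)}\big)=\big(1-e^{-\Sigma_N-\lambda Z^N_1(1)}\big)-\big(1-e^{-\Sigma_N}\big).\qquad\square$$

*Proof of Theorem 1.1.* Passing to a subsequence, assume $\beta\varepsilon m_n\to a\in[0,\infty]$. If $a<\infty$, use Theorem 1.2 with $N=n$ and $f_i=0$.

If $a=\infty$, fix $a'\in(0,\infty)$ and choose $N\le n$ with $\beta\varepsilon m_N\to a'$. The difference $P_\omega(D_N\ne\emptyset)-P_\omega(D_n\ne\emptyset)$ is non-negative. By Proposition 2.6 its mean is at most $\beta\varepsilon\,((e^{a'}-1)^{-1}+o(1))$. Apply the first case to $N$ and let $a'\to\infty$. $\square$

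*Proof of Theorem 1.3.* Take $\varepsilon=0$ and put $\psi_j=E_\omega|D_j|$. By (1.1) and translation invariance,
$$\psi_j-\varphi\sum_yg_{\sigma^2j}(y)\xi_{-j}(y)\to0\quad\text{in }L^1.$$
The sum is bounded and tends to $\theta$ in $L^2$. Also $\psi_j$ is at most the density of the law of the medium seen from the walk at time $j$. All moments of this density are bounded in $j$ by [5, Corollary 2.3 and Remark 2.5]. Hence $\psi_j\to\theta\varphi$ in $L^2$.

Let $\gamma_l\downarrow\gamma$ be the quenched probability that two independent walks from the origin do not meet at times $1,\dots,l$. Two lineages merge by time $n$ with the same quenched probability as two independent walks meet by time $n$. Decomposing according to the last meeting and using translation invariance,
$$\sum_y\mathbb E[\xi_0(0)\xi_0(y)]\,\mathbb P_{0,y}(\tau\le n)=\sum_{j=0}^n\mathbb E[\psi_j^2\gamma_{n-j}].$$
The left side is asymptotic to $\theta^2\kappa n$ by Proposition 2.2(a),(b). The right side, divided by $n$, tends to $\theta^2\mathbb E[\varphi^2\gamma]$. This identifies $\kappa$. Finally $\operatorname{esc}(j,l)=\theta^{-1}\mathbb E[\psi_j\gamma_l]\to\mathbb E[\varphi\gamma]$, which identifies $\beta$. $\square$

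## 3 Regeneration: proof of Lemma 2.1

Fix a site and a time $n$ before its death time $\zeta$. Consider the paths from this site to time $n$ whose sites before time $n$ are open, and order them lexicographically by the first orderings. Call the endpoint of the earliest one the *tip* at time $n$. The tip and its path are $\mathcal F_n$-measurable. The lineage is the earliest such path that ends in $\mathcal C$. So if the tip lies in $\mathcal C$, its path is the lineage.

At time $m$, test whether all $k$ tips lie in $\mathcal C$. If they do, stop. If not, repeat the test with the new tips at the smallest of the death times of the old ones. Let $T$ be the time of the successful test, and put $T=\infty$ if at some test a tip does not exist.

The test times are $(\mathcal F_n)$-stopping times. Given the past, a test succeeds with probability at least $\theta^k$, by the FKG inequality. By (2.2), it fails and lasts longer than $t$ with probability at most $Ce^{-ct}$. This gives the tail bound. For $G$ take the event that $n$ is a test time and that the tips are reached along the given paths. $\square$

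The proof is unchanged if some path uses the second ordering at a prescribed time before $m$, or if the paths live in independent copies of the system.

**Lemma 3.1.** *Under $\mathbb P_0$ the lineage satisfies the functional central limit theorem, and*
$$\mathbb E_0\max_{j\le n}\|X_j\|^4\le Cn^2,\qquad\mathbb P_0(X_n=x)\le Cn^{-d/2}.$$
*For $n$ at most polynomial in $N$, the probability that $\max_{j\le n}\|X_j\|>\sqrt n\log^2N$ is negligible.*

*Proof.* Apply Lemma 2.1 with $k=m=1$, shift to $(X_T,T)$ and repeat. This cuts the lineage into i.i.d. symmetric pieces whose durations have exponential tails. Everything except the bound on $\mathbb P_0(X_n=x)$ now follows from standard facts on i.i.d. sums.

For that bound, condition on all durations and on all pieces of duration greater than one. The other increments are independent and uniform on $\{-1,0,1\}^d$. Outside an exponentially unlikely event, at least $cn$ of them occur before time $n$. $\square$

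Two paths have an *encounter* when they are within distance $10r$ at the same time. In the truncated model, a step from $(x,n)$ is determined by the variables in $(x+[-r-1,r+1]^d)\times[n,n+r]$. This has the following consequence.

> **(I)** Up to their first encounter, truncated paths are determined by disjoint sets of variables. In particular, under $\mathbb P_{x_1,\dots,x_k}$ the lineages stopped at the first encounter have the law of independent lineages stopped in the same way, up to a negligible error over polynomial times.

## 4 Merging of lineages: proof of Proposition 2.2

Under $\mathbb P_{0,y}$, apply Lemma 2.1 with $k=2$ and $m=1$, shift to time $T$ and repeat. This gives times $0=T_0<T_1<\cdots$. The differences $W_j$ of the two lineages at the times $T_j$ form a Markov chain. Its kernel $q$ is absorbed at $0$. The absorption step $J$ satisfies $T_{J-1}<\tau\le T_J$, and hence $J\le\tau$.

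For lineages in independent copies of the system, the same construction gives a random walk with kernel $\bar q$. It is invariant under lattice symmetries. If $\bar t$ is the mean duration of a step, the central limit theorem for lineages shows that its covariance is $\bar\sigma^2I_d$ with $\bar\sigma^2=2\sigma^2\bar t$. From any $w\ne0$, both kernels charge all steps of norm at most $2$, as one sees on $\{T_1=1\}$.

The two laws of $(W_1-W_0,T_1)$ given $W_0=w$ have uniformly exponential tails, and
$$\text{their total variation distance is at most }Ce^{-c\|w\|}.\tag{4.1}$$
Indeed, for $n\le\|w\|/4$ the events $G$ of Lemma 2.1 have the same probability in both settings, since the two paths use disjoint cones. The remaining factors satisfy $\mathbb E[\xi_0(y)\xi_0(y')]=\theta^2+O(e^{-c\|y-y'\|})$ by (2.2).

*Step 1: a resolvent formula.*For $s\ge1$ put $\lambda=e^{-1/s}$ and
$$L_s(y)=\mathbb E_{0,y}\lambda^J,\qquad G_s(y)=\sum_{j\ge0}\lambda^j\bar q^j(0,y).$$
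We have $L_s-\lambda\bar qL_s=\mu_s$, where
$$\mu_s=(1-\lambda)\mathbf 1_{\{0\}}+\lambda(q-\bar q)L_s,\qquad|\mu_s(w)|\le Ce^{-c\|w\|}.$$
Therefore $L_s=G_s*\mu_s$. Put $\bar\mu_s=\sum_w\mu_s(w)$ and $k_j(y)=j^{-d/2}(1+\|y\|/\sqrt j)^{-d-2}$. The local Edgeworth expansion [7, Theorem 22.1] gives
$$|\bar q^j(0,y)-g_{\bar\sigma^2j}(y)|\le Cj^{-1/2}k_j(y).\tag{4.2}$$
It follows that $|\bar q^j(0,y-w)-\bar q^j(0,y)|\le C(1+\|w\|)^{d+3}j^{-1/2}k_j(y)$. Hence
$$|L_s(y)-\bar\mu_sG_s(y)|\le C\sum_{j\ge1}\lambda^jj^{-1/2}k_j(y)\le C(1+\|y\|)^{1-d}.\tag{4.3}$$

*Step 2: $\bar\mu_s\sim\bar t\kappa_s$.*

The function $L_\infty(y)=\mathbb P_{0,y}(J<\infty)$ is positive and $q$-harmonic. Let $f(y)=(1\vee|y|_2)^{3/2-d}$. By Taylor expansion and (4.1), $qf>f$ outside a finite set. Choose $c>0$ with $cf\le L_\infty$ on that set. Since $f$ vanishes at infinity, a positive supremum of $cf-L_\infty$ would be attained outside the set, which is impossible. Thus
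$$L_\infty(y)\ge c(1+\|y\|)^{3/2-d}.\tag{4.4}$$

If $d\ge3$, then $\bar\mu_s$ converges by dominated convergence. The limit is positive by (4.3) and (4.4). We define $\kappa$ as this limit divided by $\bar t$.

If $d=2$, then $G_s(y)\sim\log s/(2\pi\bar\sigma^2)\sim1/(\bar t\kappa_s)$ for fixed $y$. By (4.3), any limit point $\alpha$ of $\bar\mu_s/(\bar t\kappa_s)$ satisfies $|L_\infty(y)-\alpha|\le C/(1+\|y\|)$. By (4.4) we have $\alpha>0$, so $\inf L_\infty>0$. Since $L_\infty(W_j)\to\mathbf 1\{J<\infty\}$ almost surely, this forces $L_\infty\equiv1$ and $\alpha=1$.

*Step 3: close pairs and the time change.*

Let $\Gamma_s(y)=(1+\|y\|)^{2-d}$ for $d\ge3$, and $\Gamma_s(y)=\log(4\sqrt s/(1+\|y\|))$ for $d=2$. Take $s$ large and $\|y\|\le\sqrt s$. Then $G_s(y)\asymp\Gamma_s(y)$ by (4.2). The error in (4.3) is small compared with $\kappa_s\Gamma_s(y)$ once $\|y\|$ exceeds a constant, and $L_s(y)\asymp1$ for bounded $y$. So $L_s(y)\asymp\kappa_s\Gamma_s(y)$, and for a large constant $\Lambda$,
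$$\mathbb P_{0,y}(J\le\Lambda s)\ge L_s(y)-e^{-\Lambda/2}L_{2s}(y)\ge c\,\kappa_s\Gamma_s(y).\tag{4.5}$$

In particular, from $w\neq0$ the chain is absorbed within $C\|w\|^2$ steps with probability at least $c\|w\|^{1-d}$. Its mean number of visits to $w$ is thus at most $C\|w\|^{d+1}$. Consequently, for each $c>0$,
$$\sup_y\mathbb E_{0,y}\sum_{j<J}e^{-c\|W_j\|}<\infty.\tag{4.6}$$
By the Markov property this sum has uniformly exponential tails. By (4.1), $T_j-\bar tj$ for $j\le J$ is a martingale with uniformly exponential increment tails, plus a term bounded by a multiple of such a sum. Hence, uniformly in $y$ and for every $k$,
$$\mathbb P_{0,y}\Big(\max_{j\le J\wedge s}|T_j-\bar tj|>s^{2/3}\Big)=O(s^{-k}).\tag{4.7}$$

*Step 4: parts (a)–(c).*

Let $y/\sqrt s\to z\ne0$ and $u>0$. By (4.2), (4.3) and Step 2,
$$K_s\,\mathbb E_{0,y}e^{-u\bar tJ/s}\longrightarrow2\int_0^\infty e^{-ut}g_{2\sigma^2t}(z)\,dt.$$
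The continuity theorem for Laplace transforms and (4.7) give (a). Part (c) follows from (4.5) and (4.7).

For (b), the inequality $J\le\tau$ gives
$$\mathbb P_{0,y}(\tau\le ts)\le eL_{ts}(y)\le C\sum_{j\ge1}e^{-j/(ts)}(\kappa_s+j^{-1/2})k_j(y).$$
If $\|y\|\ge\log s$, then $j^{-1/2}\le C\kappa_s(1+\|y\|/\sqrt j)$. Comparing the sum with an integral proves (b).

*Step 5: part (d).*

The chain can move from any $y\ne0$ to distant points without being absorbed. So it suffices to prove positivity of the limit for large $\|y\|$. For $d\ge3$, (d) follows because $L_\infty(y)\to0$ at infinity.

Let $d=2$ and $\tilde G_s=G_s(0)-G_s$. Then $|\tilde G_s(y)|\le C\|y\|$. As $s\to\infty$, $\tilde G_s$ converges to the potential kernel of $\bar q$, which tends to infinity with $\|y\|$. Off the origin, $G_s=\lambda qG_s+\lambda(q-\bar q)\tilde G_s$. Iterating this until $J$ gives
$$G_s(0)\big(1-L_s(y)\big)=\tilde G_s(y)+\mathbb E_{0,y}\sum_{j<J}\lambda^{j+1}(q-\bar q)\tilde G_s(W_j).$$
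By (4.1) and (4.6), the last term is uniformly bounded and converges. Thus $(1-L_s(y))/\kappa_s$ has the properties claimed in (d).

We have $\mathbb P_{0,y}(J>s)\le C(1-L_s(y))$. Since $\kappa_s$ varies slowly, Karamata's Tauberian theorem gives $\mathbb P_{0,y}(J>s)\sim1-L_s(y)$. Finally (4.7) transfers both statements to $\tau$. $\square$

**Lemma 4.1 (Three lineages).** *Let $\log s\asymp\log N$ and fix $\delta>0$. Uniformly over points at mutual distances at least $\delta\sqrt s$,*
$$\mathbb P_{x_1,x_2,x_3}(\text{all three lineages merge by time }s)=o(1/K_s).$$

*Proof.* Up to a negligible error, an encounter of two lineages by time $s$ forces $\|W_j\|\le12r$ for some $j\le s$. At such points $L_s\ge cr^{2-d}$. By the strong Markov property, the encounter has probability at most $Cr^{d-2}L_s(y)$, where $y$ is the initial difference. So the first encounter among the three occurs by time $s$ with probability at most $C_\delta r^{d-2}/K_s$.

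Put $\ell=\sqrt s\,e^{-\sqrt{\log s}}$. Suppose the third lineage is farther than $\ell$ from the pair at that moment. By (M) and Proposition 2.2(b), it then merges with a given member of the pair with probability at most $C\ell^{2-d}$ if $d\ge3$, and at most $C/\sqrt{\log s}$ if $d=2$. Both bounds are $o(r^{2-d})$.

Encounters before time $s/\log^6s$ have negligible probability. By (I) and Lemma 3.1, the remaining case therefore has probability at most
$$C\sum_{s/\log^6s\le n\le s}r^d\ell^dn^{-d}\le(\log s)^Cs^{1-d/2}e^{-d\sqrt{\log s}}=o(1/K_s).\qquad\square$$

## 5 Gain and loss of lineages: proofs of Lemmas 2.3 and 2.4

*Proof of Lemma 2.3.* Apply Lemma 2.1 to $X$ and $X^{[j]}$ with $m=j+1$. Let $\pi_j$ be the law of their difference at time $T$. This difference has norm at most $2(T-j)$, and $T-j$ has exponential tails uniformly in $j$. Write $\mathfrak a(w)$ for the limit in Proposition 2.2(d), with $\mathfrak a(0)=0$. That proposition gives $\operatorname{esc}(j,l)\le C\kappa_l$ and
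$$\operatorname{esc}(j,l)/\kappa_l\to\sum_w\pi_j(w)\mathfrak a(w)\qquad(l\to\infty),$$
uniformly in $j$.

Let $T'$ be the first regeneration time of $X$ alone, as in Lemma 3.1. On $\{T'=i\}$ with $i\le j$, all later tips of both paths are those computed from $(X_i,i)$. Hence
$$\pi_j(w)=\sum_{i=1}^j\mathbb P_0(T'=i)\,\pi_{j-i}(w)+O(e^{-cj}).$$
By the renewal theorem $\pi_j(w)$ converges.

With probability bounded away from zero, $j$ is a regeneration time of $X$ and the two orderings at $(X_j,j)$ begin with different sites of $\mathcal C$. So the limit law is not concentrated at $0$, and $\beta>0$. $\square$

For a potential ancestor $(x,n)$ at a grid time, call its potential ancestors at time $n+b$, other than $X^{(x,n)}_{n+b}$, *new points*.

*Proof of Lemma 2.4.* Flags are independent of all other variables, and each flag that is met adds at most one potential ancestor. By comparison with a Galton–Watson process, the event that two or more flags are met before time $b$ contributes $O((\varepsilon b)^2)=o(b/N)$ to each moment of the number of flags met.

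Outside this event $Y\le2$. Moreover, the lineages of $A^x_b$ fail to merge by time $l$ exactly when, for some $j<b$, the site $(X_j,j)$ is flagged and $X^{[j]}_l\ne X_l$. By (M), Lemma 2.3 and (2.1), the mean number of such $j$ is
$$\varepsilon\big(O(r)+(\beta/2+o(1))\kappa_Nb\big)=(a+o(1))\,b/N.$$
This proves (b) and the moment estimates in (a).

The path that uses second parents at the times of a given set $I\subset[0,b)$ has the law of a lineage. Independently of this path, all the flags it needs are present with probability $\varepsilon^{|I|}$. Since $\sum_I\varepsilon^{|I|}=(1+\varepsilon)^b\le C$, Lemma 3.1 and (2.1) complete the proof of (a).

By (a) and Jensen's inequality, the first and fourth moments of $|A^x_n|$ grow by a factor of at most $1+Cb/N$ per grid step. An incomplete step costs a factor $1+O(\varepsilon b)$. The mean number of new points up to time $tN$ is therefore bounded. Each new point appears within $o(\sqrt N)$ of an earlier lineage and starts a lineage to which (M) and Lemma 3.1 apply. All potential ancestors stay within $o(\sqrt N)$ of these lineages and that of $x$. This proves (c). $\square$

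The next estimate requires no information on how the set $B$ is distributed.

**Lemma 5.1 (Loss).** *Let $B$ be a set of safe sites at time $n$, and take expectations given $\mathcal G_n$. The following hold for large $N$.*

(a) *For $v^*,\eta>0$ there is $M$ with this property. If $s\sim Mm_N^{2/d}$, $0\le\bar v\le v^*$, and $B$ lies in a cube $Q$ whose side is of order $\sqrt N$, then*
$$\mathbb E\operatorname{loss}_s(B)\ge\frac sN\Big((2\bar v-\eta)|B|-(\bar v^2+\eta)\frac{|Q|}{m_N}\Big).$$

(b) *If $s\sim m_N^{2/d}$ and $\delta$ is small, then $|B\setminus B^\delta|\le\chi(\delta)\frac Ns\,\mathbb E\operatorname{loss}_s(B)$, where $\chi(\delta)\to0$ as $\delta\downarrow0$.*

*Proof.* If $s\sim Mm_N^{2/d}$, then $s=o(N)$ and $1/K_s\sim M^{-d/2}s/N$.

(b) Join two points if their distance is less than $\delta m_N^{1/d}$. The resulting graph on $B\setminus B^\delta$ has no isolated vertices, so it can be partitioned into stars with at least two vertices each. This yields at least $|B\setminus B^\delta|/3$ disjoint pairs at distance less than $2\delta m_N^{1/d}$. Now use superadditivity, (M) and Proposition 2.2(c).

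(a) Fix $\alpha\in(0,1)$, $\Lambda$ and $j_0$, and put $F^\alpha=F_1-F_\alpha$. This function is bounded. Let $B'$ consist of $j\le j_0$ safe sites in a cube of side $\Lambda\sqrt s$. We claim that for large $N$,
$$K_s\,\mathbb E\operatorname{loss}_s(B')\ge\sum_{x,y\in B',\,x\ne y}F^\alpha\Big(\frac{x-y}{\sqrt s}\Big)-1.\tag{5.1}$$

By Proposition 2.2(c) there is $\delta>0$ such that one pair at distance at most $\delta\sqrt s$ makes the left side exceed $j_0^2F^\alpha(0)$. Suppose there is no such pair. The loss equals the number of merged pairs unless three lineages merge. So (5.1) follows from (M), Proposition 2.2(a) and Lemma 4.1.

For points $z_1,\dots,z_j$ in a cube of side $\Lambda$ and $u\le1$,
$$\sum_{i,k}g_{2\sigma^2u}(z_i-z_k)=\int\Big(\sum_ig_{\sigma^2u}(w-z_i)\Big)^2dw\ge(1-\alpha)\frac{j^2}{\Lambda^d},$$
if $\Lambda=\Lambda(\alpha)$ is large. This is the Cauchy–Schwarz inequality on the cube enlarged by $\sqrt\Lambda$. Thus (5.1) gives
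$$K_s\,\mathbb E\operatorname{loss}_s(B')\ge(1-2\alpha)j^2\Lambda^{-d}-C_\alpha j.$$

Put $\bar\jmath=\bar v\Lambda^dM^{d/2}$ and $j_0=\lceil2v^*\Lambda^dM^{d/2}\rceil$. Cover $Q$ by $(1+o(1))|Q|/(\Lambda^dM^{d/2}m_N)$ disjoint cubes of side $\Lambda\sqrt s$. In each of them, split the points of $B$ into groups of size $j_0$ and one smaller group. A full group satisfies $j^2\ge2\bar\jmath j$, and the last group satisfies $j^2\ge2\bar\jmath j-\bar\jmath^2$. By superadditivity,
$$\mathbb E\operatorname{loss}_s(B)\ge\frac{M^{d/2}}{K_s}\Big(\big(2\bar v(1-2\alpha)-C_\alpha M^{-d/2}\big)|B|-(1+o(1))\bar v^2\frac{|Q|}{m_N}\Big).$$
Choose $\alpha$ small and then $M$ large. $\square$

## 6 The density of potential ancestors: proof of Proposition 2.5

We work under the hypotheses of the proposition, conditionally on $\mathcal G_0$, on a bounded macroscopic time interval.

**Lemma 6.1 (Concentration).** *Let $C_i\subset\mathbb Z^d$ be disjoint sets, let $c_i\in[0,1]$, and let $O\subset\mathbb Z^d$. Let $I_i$ indicate that some path of potential ancestors from $A_0$ stays in $O$ and lies in $C_i$ at time $n\le tN$. Then $\operatorname{Var}(\sum_ic_iI_i)=o(K_N^2)$, uniformly in these choices.*

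*Proof.* Let $E_{xy}$ be the event that potential ancestors of $x$ and of $y$ have an encounter by time $n$. We first show that $\mathbb P(E_{xy})\to0$, uniformly for $\|x-y\|\ge\delta\sqrt N$.

With probability close to one, $x$ and $y$ produce at most $k$ new points, for a large constant $k$. Brownian motion in $d\ge2$ does not hit points. So by (M), (I) and Lemma 3.1, two lineages at distance at least $\delta_i\sqrt N$ stay at distance at least $2\delta_{i+1}\sqrt N$ for a time $tN$, with probability as close to one as we wish, if $\delta_{i+1}$ is small enough.

Apply this at time $0$, with $\delta_0=\delta$, and again at each grid time at which new points appear. This involves at most $k+1$ rounds with a bounded number of pairs each. All potential ancestors lie within $o(\sqrt N)$ of the lineages followed. Hence $\mathbb P(E_{xy})\to0$.

Now work in the truncated model, where only finitely many independent variables with finitely many values matter. Reimer's inequality [22] bounds the probability that two events occur on disjoint sets of these variables by the product of their probabilities. Suppose $I_i=1$ and $I_j=1$ are witnessed by paths from $x$ and $y$, and $E_{xy}$ fails. Then the two events occur disjointly, by (I). Summing over $i$ and $j$,
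$$\operatorname{Var}\Big(\sum_ic_iI_i\Big)\le\sum_{x,y\in A_0}\mathbb E\big[|A^x_n|\,|A_n^y|;E_{xy}\big]\le C\sum_{x,y\in A_0}\mathbb P(E_{xy})^{1/2},$$
by Lemma 2.4(c). At most $(C\delta^d+o(1))K_N^2$ pairs are at distance less than $\delta\sqrt N$. The lemma follows. $\square$

*Step 1: the balance equation.*

At a grid time $n+b$, list the points $X^{(x,n)}_{n+b}$ for $x\in A_n$, and all new points, with multiplicity. The support of this list is $A_{n+b}$. Call the surplus copies *lost points*. Let $\mathcal M_N$ be $K_N^{-1}$ times their mean measure, with time divided by $N$ and space by $\sqrt N$. Its mass is bounded, by Lemma 2.4.

Fix a grid time $n^*=tN$ and a bounded Lipschitz function $\psi$. Consider the sum of $\psi(X^{(x,n)}_{n^*}/\sqrt N)$ over $x\in A_n$. In one grid step it gains the terms of the new points and loses those of the lost points. Take expectations, using (M), the central limit theorem and Lemma 2.4(a). This gives
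$$\mathbb E\nu_{n^*}(\psi)=\nu_0(S_t\psi)+\frac{ab}N\sum_{n<n^*}\mathbb E\nu_n(S_{t-n/N}\psi)-\int_{u\le t}S_{t-u}\psi\,d\mathcal M_N+o(1),$$
where the sum is over grid times. The error is uniform in $t$ and over functions of bounded Lipschitz norm. Solving this linear relation,
$$\mathbb E\nu_{n^*}(\psi)=e^{at}\nu_0(S_t\psi)-\int_{u\le t}e^{a(t-u)}S_{t-u}\psi\,d\mathcal M_N+o(1).\tag{6.1}$$

Taking $\psi\ge0$ shows that $\mathbb E\nu_n$ and $\mathcal M_N$ are tight. Pass to a subsequence along which $\mathcal M_N\to\mathcal M$ weakly. Call $t>0$ *regular* if $\mathcal M(\{t\}\times\mathbb R^d)=0$. For regular $t$ and grid times with $n/N\to t$, (6.1) and Lemma 6.1 give $\nu_n\to v_t(x)dx$ in probability, where
$$v_t=e^{at}S_tf-\int_{[0,t]}e^{a(t-u)}S_{t-u}\mathcal M(du,\cdot),\qquad0\le v_t\le e^{at}S_tf.\tag{6.2}$$
We will show that $\mathcal M=v_t(x)^2dt\,dx$ at positive times.

*Step 2: a lower bound on $\mathcal M$.*

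Let $s=o(N)$ be a positive multiple of $b$. Let $I\subset(0,\infty)$ be a compact interval, and let $Q$ be a closed cube or $\mathbb R^d$. We claim that
$$\limsup_N\frac b{sK_N}\sum_{n\in b\mathbb Z\cap NI}\mathbb E\operatorname{loss}_s(A_n\cap\sqrt NQ)\le\mathcal M(I\times Q).\tag{6.3}$$

Discard the lineages that move farther than $\eta\sqrt N$ during $[n,n+s]$. By (M) and Lemma 3.1 their mean number is at most $C_\eta K_Ns^2/N^2$, so they contribute $o(1)$ to (6.3). The loss among the others is at most the number of lost points during $(n,n+s]$ within $\eta\sqrt N$ of $\sqrt NQ$. Each lost point is counted for at most $s/b$ values of $n$. Letting $\eta\downarrow0$ proves (6.3).

By (6.3) and Lemma 5.1(a), for every cube $Q$ and every $\bar v\ge0$,
$$\mathcal M(I\times Q)\ge2\bar v\int_I\int_Qv-\bar v^2|I|\,|Q|.$$
Take for $\bar v$ the average of $v$ over $I\times Q$. Lebesgue differentiation then gives
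$$\mathcal M\ge v_t(x)^2\,dt\,dx.\tag{6.4}$$
Likewise, Lemma 5.1(b) and (6.3), applied to slightly larger cubes or to $\mathbb R^d$, give
$$\limsup_N\frac b{NK_N}\sum_{n\in b\mathbb Z\cap NI}\mathbb E\big|(A_n\setminus A_n^\delta)\cap\sqrt NQ\big|\le\chi(\delta)\,\mathcal M(I\times Q).\tag{6.5}$$

*Step 3: an upper bound on the mass of $\mathcal M$.*

Fix $h,\delta>0$ and put $l=b\lfloor hN/b\rfloor$. For a grid time $n$ with $n/N\to t$ regular, define
$$\Xi_n=\max_{y\in A_n}\frac1{K_N}\sum_{x\in A_n^\delta\setminus\{y\}}H_h\Big(\frac{x-y}{\sqrt N}\Big).$$
The points $x$ are at distance at least $\delta m_N^{1/d}$ from each other and from $y$. Comparison with an integral shows that $\Xi_n\le C\delta^{-d}h$. It also shows that the terms with $\|x-y\|/\sqrt N\notin[\eta,1/\eta]$ contribute a uniformly small amount when $\eta$ is small. For the other terms we use $\nu_n\to v_t\le C$. Thus
$$\Xi_n\le Ch+o(1)\quad\text{in probability},\tag{6.6}$$
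with $C$ independent of $\delta$ and $h$.

The loss of $A_n^\delta$ is at most its number of merged pairs. The same splitting, together with (M) and Proposition 2.2(a),(b), gives
$$K_N^{-1}\mathbb E\operatorname{loss}_l(A_n^\delta)\le\iint F_h(x-y)v_t(x)v_t(y)\,dx\,dy+o(1)\le h\|v_t\|_2^2+o(1).\tag{6.7}$$

Next we show that few new points are wasted. For grid times $j\in[n,n+l]$, let $\Phi_j$ be the set of positions at time $n+l$ of the lineages of $A_j$. These sets increase with $j$, and
$$|A_{n+l}|-|A_n|=-\operatorname{loss}_l(A_n)+\sum_{n\le j<n+l}|\Phi_{j+b}\setminus\Phi_j|.\tag{6.8}$$

Condition on $\mathcal G_j$, and let $Y_x$ be the number of potential ancestors of $(x,j)$ at time $j+b$. Take $x\in A_j^\delta$. By Lemma 2.4(b), with probability $(a+o(1))b/N$ it has a new point whose lineage differs from that of $x$ at time $n+l$.

Let $y\in A_j\setminus\{x\}$. By Lemma 2.4(a), displacements during one grid step are small compared with $\|x-y\|$, and $\mathbb E[(Y_x-1)Y_y]\le Cb/N$. Apply (M) at time $j+b$ and Proposition 2.2(b). The probability that a new point of $x$ merges by time $n+l$ with one of the $Y_y$ points of $y$ is then at most
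$$\frac{Cb}{NK_N}H_h\Big(\frac{x-y}{\sqrt N}\Big).$$
If no such merger occurs, the new point contributes an element to $\Phi_{j+b}\setminus\Phi_j$, and different $x$ contribute different elements. Therefore
$$\mathbb E\big[|\Phi_{j+b}\setminus\Phi_j|\,\big|\,\mathcal G_j\big]\ge\frac bN\Big((a-o(1))|A_j^\delta|-C|A_j|\,\Xi_j\Big).\tag{6.9}$$

Let $I=[t_1,t_2]$ have regular endpoints. Average (6.8) over the grid times in $NI$. Insert (6.6), (6.7), (6.9) and the bound $\operatorname{loss}_l(A_n)\le\operatorname{loss}_l(A_n^\delta)+|A_n\setminus A_n^\delta|$. Let $N\to\infty$, and then let $\delta\downarrow0$ using (6.5) with $Q=\mathbb R^d$. We obtain
$$\int_I\big(\|v_{t+h}\|_1-\|v_t\|_1\big)dt\ge(a-Ch)\int_I\int_t^{t+h}\|v_u\|_1\,du\,dt-h\int_I\|v_t\|_2^2\,dt.$$
Divide by $h$ and let $h\downarrow0$. By (6.2),
$$\|v_{t_2}\|_1-\|v_{t_1}\|_1=a\int_I\|v_t\|_1dt-\mathcal M(I\times\mathbb R^d).$$
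Hence $\mathcal M(I\times\mathbb R^d)\le\int_I\|v_t\|_2^2dt$, and (6.4) is an equality at positive times.

*Step 4: conclusion.*

Every $t>0$ is now regular. By (6.2), $v_t=V_tf'$, where $f'=f-\mathcal M(\{0\}\times\cdot)$ satisfies $0\le f'\le f$. For $n\le hN$ we have $|A_n|\ge|A_0|-\operatorname{loss}_{hN}(A_0)$. So along the subsequence,
$$\|f-f'\|_1\le\liminf_NK_N^{-1}\mathbb E\operatorname{loss}_{hN}(A_0).$$
Moreover $0\le V_tf-V_tf'\le e^{at}S_t(f-f')$. Since we may start from any subsequence, this proves (a) for grid times, and (6.5) proves (b).

Finally let $n\le n'\le n+b$ with $n$ a grid time. During this step points move by $o(\sqrt N)$, and $o(K_N)$ flags are met on average. So for bounded Lipschitz $\psi\ge0$ we have $\nu_{n+b}(\psi)\le\nu_{n'}(\psi)\le\nu_n(\psi)$, up to errors that vanish in $L^1$. This extends (a) to all times. $\square$

## 7 Bounds on the survival probability: proof of Proposition 2.6

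Let $A_n$ be the set of potential ancestors of the whole population at time $0$. Its density is $\rho_n$, which decreases to $\rho_\infty$.

### 7.1 The upper bound

Let $Q$ be a cube of side $\lfloor\sqrt N\rfloor$. By translation invariance, $\rho_{n+s}|Q|$ is at most the mean number of potential ancestors of $A_n\cap Q$ at time $n+s$. Take $s$ as in Lemma 5.1(a), and a multiple of $b$. That lemma bounds the loss, and Lemma 2.4(a), iterated $s/b$ times, bounds the gain. For $n\le N$, $0\le\bar v\le v^*$ and large $N$ we get
$$m_N\rho_{n+s}\le m_N\rho_n+\frac sN\Big((\beta\varepsilon m_N-2\bar v+2\eta)\,m_N\rho_n+\bar v^2+2\eta\Big).\tag{7.1}$$
By a subsequence argument, this is uniform over all $\varepsilon$ with $\beta\varepsilon m_N\le a+1$.

First take $n=N$, $\bar v=v^*=a+3$ and $\eta=1/2$. Since $m_{N+s}\le(1+s/N)m_N$,
$$m_{N+s}\rho_{N+s}\le(1-s/N)\,m_N\rho_N+Cs/N.$$
Iterate this from a fixed large scale, and use monotonicity of $\rho_n$ in between. It follows that $m_n\rho_n\le C$ whenever $\beta\varepsilon m_n\le a+1$.

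Now assume (1.2), fix $\delta\in(0,1)$ and put $y_n=m_N\rho_n$. For $n\ge\delta N$ we have $y_n\le v^*:=C/\delta$. Choosing $\bar v=y_n$ in (7.1) gives
$$y_{n+s}\le y_n+\frac sN\big(ay_n-y_n^2+C_\delta\eta\big).$$
Compare with the Euler scheme for $y'=ay-y^2+C_\delta\eta$, and let $\eta\downarrow0$. Every non-negative solution of $y'=ay-y^2$ is at most $a/(1-e^{-at})$ at time $t$, read as $1/t$ if $a=0$. So $\limsup_N y_N\le a/(1-e^{-a(1-\delta)})$. Letting $\delta\downarrow0$ proves (a). $\square$

### 7.2 The lower bound

Choose $N=N(\varepsilon)$ with $\beta\varepsilon m_N\to1$, so that $a=1$. Let $\hat A_n$ be the truncated process started from $\{\hat\xi_0=1\}$. If a truncated path ends in $\mathcal C$, then all its sites lie in $\mathcal C$. Since $\xi\le\hat\xi$, each of its steps then leads to a true potential parent. Hence, for all $n$,
$$\rho_n\ge\mathbb P(0\in\hat A_n)-Ce^{-2c_0r}.\tag{7.2}$$

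Fix $\eta\in(0,1/10)$ and a small $\delta$ with $4\chi(\delta)\le\eta$ and $\delta^d\le\theta$. For $z\in\mathbb Z$ put $Q_z=ze_1+[0,1)^d$. A *seed* in $Q_z$ is a set $B=B^\delta\subset\sqrt NQ_z$ of $\lfloor2^{-d-1}K_N\rfloor$ safe sites at a common time.

*Step 1: seeds produce seeds.*

Take any sequence of seeds in $Q_0$ at time $0$, and let $B_n$ denote their potential ancestors. Along a subsequence the rescaled measures converge to some $f\le C\delta^{-d}$, supported in $\overline{Q_0}$, with $\int f=2^{-d-1}$. By Proposition 2.2(b), the mean loss of a seed in time $hN$ is at most $C\delta^{-d}hK_N$. So Proposition 2.5(a) gives convergence to $V_tf$.

For all such $f$ we have $V_1f\ge c_\delta\mathbf 1_{Q_0}$ and $V_tf\le1/(1-e^{-t})$. Non-zero solutions of (1.3) with $a=1$ and values in $[0,1]$ tend to $1$ locally uniformly [1]. So there is an integer $t_0\ge3$, independent of $f$, with $|V_tf-1|\le\eta$ on $Q_{\pm1}$ for $t\ge t_0-1$. Uniformly over seeds, for large $N$,
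$$\mathbb E\big[|B_n\cap\sqrt NQ_{\pm1}|\,\big|\,\mathcal G_0\big]\ge(1-2\eta)K_N\qquad\text{if }|n/N-t_0|\le1.\tag{7.3}$$

Call a potential ancestor *confined* if it is reached by a truncated path that stays within $\Lambda\sqrt N$ of the box of the seed. By Lemma 2.4(c) we can fix $\Lambda$ so that, at each of these times, at most $\eta K_N$ points on average are not confined.

Let $I\subset[t_0-1,t_0+1]$ be an interval of length one. Divide $\sqrt NQ_1$ into cells of side $\lceil\delta m_N^{1/d}\rceil$. Different points of $B_n^\delta$ lie in different cells. By (7.3) and Proposition 2.5(b), there is a deterministic time in $NI$ at which the mean number of cells containing a confined point is at least $(1-4\eta)K_N$.

By Lemma 6.1, with probability $1-o(1)$ there are at least $K_N/2$ such cells. Keep the largest of the $2^d$ parity classes of these cells, and choose one confined point in each. These points contain a seed. The same applies to $Q_{-1}$. By the subsequence principle we have shown:

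> **(S)** Uniformly over seeds in $Q_0$, realisations of $\mathcal G_0$ and intervals $I$, with probability $1-o(1)$ the confined potential ancestors contain a seed in $Q_1$ and a seed in $Q_{-1}$, each at some time in $NI$.

*Step 2: comparison with oriented percolation.*

Consider the pairs $(z,k)$ with $k\ge0$ and $z+k$ even, and the windows $I_k=[kt_0N,(kt_0+1)N]$. Assign to $(z,0)$ a seed in $Q_z$ at time $0$, if one exists. It exists with probability $1-o(1)$, by the law of large numbers on a lattice of spacing $\lceil\delta m_N^{1/d}\rceil$.

For $k\ge1$, assign to $(z,k)$ the earliest seed in $Q_z$ during $I_k$ among the confined potential ancestors of the seeds of $(z\pm1,k-1)$, if one exists. Ties are broken by a fixed rule. All assigned seeds lie in $\hat A$, and their times are $(\mathcal G_n)$-stopping times.

Call $(z,k)$ *bad* if it has a seed whose confined potential ancestors fail to provide seeds in both $Q_{z\pm1}$ during $I_{k+1}$. Call $(z,0)$ bad also if it has no seed.

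For $k\ge1$, given $\mathcal G_{kt_0N}$, the pair $(z,k)$ is bad with probability $o(1)$, uniformly, by (S). Under this conditioning, its badness depends only on variables within distance $(\Lambda+3)\sqrt N$ of $\sqrt NQ_z$. For $k=0$ the same holds without conditioning. In all cases the event is $\mathcal G_{(k+2)t_0N}$-measurable.

From any $j$ pairs we can select at least $j/(C\Lambda)$ whose levels have the same parity and which, within each level, depend on disjoint regions. Successive conditioning shows that all $j$ pairs are bad with probability at most $\alpha_N^j$, where $\alpha_N\to0$.

This is the input for the contour argument of two-dimensional oriented percolation [17, Section 10], applied downwards from $(0,2k)$. For large $N$ and all $k$, with probability at least $1-\eta$, an oriented path without bad pairs leads from level $0$ to $(0,2k)$. In that case $(0,2k)$ has a seed. By (7.3) and translation invariance,
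$$\mathbb P\big(0\in\hat A_{(2k+1)t_0N}\big)\ge(1-4\eta)/m_N\qquad\text{for all }k.$$
With (7.2) this gives $\rho_\infty\ge(1-5\eta)\beta\varepsilon$ for small $\varepsilon$. Since $\eta$ was arbitrary, (b) follows. $\square$
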